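\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Pbb}{\mathbb P}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Fbb}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathscr E}
\newcommand{\cO}{\mathscr O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cU}{\mathscr U}
\newcommand{\cW}{\mathscr W}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Projections of rank loci and Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
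Aluffi computed the degree of the projection of a rank locus from a set $S$ of matrix entries when $S$ is built from rows, columns, corners and $2\times2$ squares. We show that for every $S$ his Grassmann class is a finite combination of stable Grothendieck polynomials, with coefficients independent of the size and of the rank of the matrices. Consequently the degree is the value of a Hilbert polynomial on a smaller Grassmannian, and a fixed combination of Kekul\'e numbers. We give explicit formulas when the bipartite graph of $S$ is chordal, when no row contains more than two entries of $S$, and for all $S$ in corank at most three. These formulas hold over every algebraically closed field. No such formula can exist for all $S$: with three entries in each row, the degree may depend on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_{n,r}\subseteq\Pbb^{n^2-1}$ be the variety of $n\times n$ matrices of rank at most $r$, and put $k=n-r$. Forgetting a set $S$ of $s$ entries defines a rational map $\pi_S$ on $\sigma_{n,r}$. We study the number $d_{n,r,S}$, the degree of the closure of the image multiplied by the degree of $\pi_S$; it is $0$ if $\pi_S$ lowers the dimension. Gesmundo, Hauenstein, Ikenmeyer and Landsberg \cite{GHIL} were led to these degrees by matrix rigidity. For $s=k^2$ they count the ways of completing a general partial matrix to one of rank $r$.

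Aluffi \cite{Alu} reduced the computation of $d_{n,r,S}$ to that of a class $\Sigma_{n,r,S}$ in the Chow ring of $G(k,n)$, the \emph{Grassmann class} of $S$. He proved that $1-\Sigma_{n,r,S}$ is multiplicative over blocks with no common row or column, and he computed it for blocks of four kinds:
\[
\begin{pmatrix}*&\cdots&*\end{pmatrix}\qquad
\begin{pmatrix}*\\ \vdots\\ *\end{pmatrix}\qquad
\begin{pmatrix}*&*\\ *&0\end{pmatrix}\qquad
\begin{pmatrix}*&*\\ *&*\end{pmatrix}.
\]
He also noticed that many of the degrees are numbers of Kekul\'e structures of benzenoids. He asked for an explanation, for closed formulas, and for a better understanding of the classes.

Our first result applies to \emph{every} $S$ (Theorem~\ref{thm:main}). There are finitely many integers $\gamma_\lambda(S)$, indexed by partitions and independent of $n$ and $r$, such that
\[
1-\Sigma_{n,r,S}=\sum_\lambda\gamma_\lambda(S)\,G_\lambda\Big(\frac1{1+x_1},\dots,\frac1{1+x_k}\Big).
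\]
Here $G_\lambda$ is the stable Grothendieck polynomial, and the $x_a$ are the Chern roots of the dual tautological bundle. It follows that
\[
d_{n,r,S}=\sum_\lambda\gamma_\lambda(S)\det\left(\binom{n-\lambda_j}{r+i-j}\right)_{i,j=1}^k
=\chi\big(G(k,2k),\,\xi_S\otimes\cO(r)\big),
\]
where the sum is over the $\lambda$ that fit in a $k\times k$ square, and $\xi_S$ is the corresponding combination of structure sheaves of Schubert varieties. Each determinant counts the Kekul\'e structures of a hexagon with a corner removed. If the blocks of $S$ are Ferrers shapes, as in all the cases treated in \cite{Alu}, then $d_{n,r,S}$ is the value at $r$ of the Hilbert polynomial of an intersection of Schubert varieties (Corollary~\ref{cor:blocks}).

We then compute the class explicitly. View $S$ as a bipartite graph on the rows and columns. Theorem~\ref{thm:chordal} covers every $S$ with no induced cycle of length greater than four. This includes all forests, skew shapes, bands and Rothe diagrams. Theorem~\ref{thm:graph} covers every $S$ with at most two entries in each row, and so all cycles. Transposes and block sums of these sets are covered as well, and so is every $S$ when $k\le3$.

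One would like a formula of the same kind for all $S$. Like those of \cite{Alu}, our formulas do not involve the ground field, and Theorem~\ref{thm:fano} shows that no formula with this property exists in general. The counterexample has three entries in each row, so the bound of two cannot be raised. For arbitrary $S$ over a given field, we express all the $\gamma_\lambda(S)$ through the multidegree of a single variety, but we do not have a combinatorial rule for them.

Several earlier results are close to ours. For a single Ferrers shape the image of $\pi_S$ is a ladder determinantal variety, whose degree is known to count lattice paths \cite{HT}. For diagonal $S$, polynomiality in $n$ is proved in \cite{GHIL}. The $\gamma_\lambda(S)$ with $|\lambda|=s$ are the Schubert coefficients of a diagram variety in the sense of Liu \cite{Liu}; see \cite{Paw}, and \cite{GGK} for general spaces of matrices. The other coefficients come from the circle-equivariant homology of Grassmannians, whose direct sum product was studied by Knutson and Lederer \cite{KL} in a different basis. A passage from $K$-theory to Chow rings by a substitution like ours occurs for matroids in \cite{BEST}. The construction in \S\ref{sec:chordal} is modeled on Magyar's resolutions of configuration varieties \cite{Mag}, and \S\ref{sec:graph} uses a matroid invariant due to Derksen \cite{Der}. For the question of when $d_{n,r,S}\ne0$, see \cite{BDGGL}.

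\section{Preliminaries}

\subsection{}
The ground field $\kappa$ is algebraically closed, of any characteristic. We write $[m]=\{1,\dots,m\}$, and $M_{p,q}$ for the space of $p\times q$ matrices. Throughout, $S\subseteq[p]\times[q]$ is nonempty, $n\ge\max(p,q)$, and $1\le r<n$. We let $L_S\subseteq M_{p,q}$ be the vector space of matrices supported on $S$, placed in the top left corner of $M_{n,n}$.

Let $\cS$ be the tautological subbundle on $G(k,n)$. Let $B\subseteq G(k,n)\times\Pbb L_S$ be the scheme of pairs $(K,X)$ defined by $X|_K=0$, and let $H$ be the hyperplane class of $\Pbb L_S$. Take the Segre class of $B$ in this product, multiply its term of codimension $c$ by $(1-H)^{-c-1}$, and push forward to $G(k,n)$. The result is $\Sigma_{n,r,S}$ \cite[Definition~2.12]{Alu}. By \cite[Theorem~2.13]{Alu},
\begin{equation}\label{eq:aluffi}
d_{n,r,S}=\int_{G(k,n)}c(\cS^\vee)^n\,(1-\Sigma_{n,r,S}).
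\end{equation}
We use equivariant Chow groups and localization as in \cite{EG,Bri}, and multidegrees as in \cite[Chapter~8]{MS}.

\subsection{}
It will be useful to allow any linear subspace $L\subseteq M_{p,q}$, of dimension $s$. Consider the map
\[
\mu:L\times M_{q,k}\to M_{q,k}\times M_{p,k},\qquad (X,U)\mapsto(U,XU).
\]
For fixed $U$ it is linear in $X$, so it is either birational onto its image or lowers the dimension. Let $C_k(L)$ be the closure of the image in the first case, and the zero cycle in the second. We write $(U,W)$ for a point of the target, and $u_j,w_i\in\kappa^k$ for the rows of $U$ and $W$. For $L=L_S$ and general $U$, the condition on $W$ is that each $w_i$ lie in the span of the $u_j$ with $(i,j)\in S$.

Let $T=\Gm^{k+1}$ act with weight $x_a$ on the $a$-th column of $U$, and with weight $t+x_a$ on the $a$-th column of $W$. The equivariant class, or multidegree, $[C_k(L)]\in\Zbb[x_1,\dots,x_k,t]$ is homogeneous of degree $pk-s$ and symmetric in the $x_a$.

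\begin{defin}
With $y_a=t/(t+x_a)$, we set
\[
F_L(y_1,\dots,y_k)=\frac{t^s\,[C_k(L)]}{\prod_{a}(t+x_a)^p},\qquad F_S=F_{L_S}.
\]
\end{defin}

This is a Laurent polynomial in the $y_a$. We usually put $t=1$, so that $x_a=(1-y_a)/y_a$. We will often meet the quantity
\[
\omega_{ab}:=\frac{x_b}{x_b-x_a}=\frac{y_a(1-y_b)}{y_a-y_b}.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $F_L$ is unchanged by the action of $GL_p\times GL_q$ on $L$, and by adding zero rows or columns.
\item For a block sum, $F_{L\oplus L'}=F_LF_{L'}$.
\item If $k,q\ge1$, every monomial of $F_L$ has total degree less than $s+kq$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $GL_p\times GL_q$ on $M_{q,k}\times M_{p,k}$ commutes with $T$. A zero column does not change the multidegree, and a zero row multiplies it by $\prod_a(t+x_a)$. This proves (1). Part (2) holds because $C_k(L\oplus L')=C_k(L)\times C_k(L')$.

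For (3), assume $C=C_k(L)\neq0$, and let $C'$ be the closure of its projection to $M_{p,k}$. Since $C$ is stable under rescaling $U$ alone, $\dim C'<s+kq$. The initial ideal of $C$ for any term order contains that of $C'$. So each coordinate subspace in the initial cycle of $C$ has at least $pk-\dim C'$ coordinates of $W$ among its equations. Thus $[C]$ is a sum of products $\prod_a x_a^{\alpha_a}(t+x_a)^{\beta_a}$ with $\sum\beta_a>pk-s-kq$. Such a product contributes $\prod_a(1-y_a)^{\alpha_a}y_a^{p-\alpha_a-\beta_a}$ to $F_L$, whose top degree is $pk-\sum\beta_a$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $Y$ be a smooth projective $T$-variety with finitely many fixed points, and let $\cU_j,\cW_i$ be invariant subbundles of $Y\times\kappa^k$. Assume that the vector bundle $\{u_j\in\cU_j,\ w_i\in\cW_i\}$ over $Y$ maps birationally onto $C_k(L)$. At a fixed point $z$, identify the fibers of $\cU_j$ and $\cW_i$, which are coordinate subspaces, with subsets of $[k]$. Then, for $t=1$,
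\[
F_L=\sum_{z\in Y^T}\frac{1}{c_{\rm top}(T_zY)}\ \prod_j\prod_{b\notin\cU_j(z)}x_b\ \cdot\ \prod_i\prod_{b\in\cW_i(z)}y_b .
\]
\end{lemma}

\begin{proof}
The class $[C_k(L)]$ is the integral over $Y$ of the top Chern class of the quotient of $Y\times M_{q,k}\times M_{p,k}$ by the given bundle. Apply the Bott residue formula and divide by $\prod_a(1+x_a)^p$.
\end{proof}

\subsection{}
The function $F_S$ is defined without reference to $n$, and it determines the Grassmann class.

\begin{prop}\label{prop:grass}
If $x_1,\dots,x_k$ are the Chern roots of $\cS^\vee$, then
\[
1-\Sigma_{n,r,S}=F_S\Big(\frac1{1+x_1},\dots,\frac1{1+x_k}\Big).
\]
\end{prop}

\begin{proof}
Let $Z$ be the blow-up of $G(k,n)\times\Pbb L_S$ along $B$, with exceptional divisor $E$. The Segre class of $B$ is the push-forward of $E/(1+E)$. Hence $\Sigma_{n,r,S}$ is the push-forward of
\[
\frac{E}{(1-H)(1-H+E)}=\frac1{1-H}-\frac1{1-(H-E)},
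\]
and the first term on the right pushes forward to $1$.

Let $\cE=\Hom(\cS,\kappa^p)$, and let $\varpi:\Pbb\cE\to G(k,n)$ be its bundle of lines, with hyperplane class $\zeta$. The rule $(K,X)\mapsto X|_K$ extends to a morphism $g:Z\to\Pbb\cE$ with $g^*\zeta=H-E$. Therefore
\[
1-\Sigma_{n,r,S}=\varpi_*\frac{g_*[Z]}{1-\zeta}.
\]
Now $\Pbb\cE$ is the quotient by $GL_k\times\Gm$ of the open subset of $M_{n,k}\times M_{p,k}$ where $U$ has rank $k$ and $W\ne0$. The cycle $g_*[Z]$ is the quotient of the restriction of $C_k(L_S)\times M_{n-q,k}$ to this open set. So its class is $P(x,\zeta)$, where $P(x,t)=[C_k(L_S)]$.

The polynomial $(P(x,\zeta)-P(x,1))/(1-\zeta)$ has degree at most $pk-2$ in $\zeta$, so it is killed by $\varpi_*$. What remains is $P(x,1)\,\varpi_*(1-\zeta)^{-1}=P(x,1)/c(\cE)$, as claimed.
\end{proof}

\section{Arbitrary sets of entries}

\subsection{}
For a partition $\lambda$ with at most $k$ parts, the stable Grothendieck polynomial in $k$ variables is
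\begin{equation}\label{eq:groth}
G_\lambda(y_1,\dots,y_k)=\frac{\det\big(y_a^{\lambda_j+k-j}(1-y_a)^{j-1}\big)_{a,j=1}^k}{\prod_{a<b}(y_a-y_b)};
\end{equation}
it is $0$ if $\lambda$ has more than $k$ parts \cite{Buch,IN}. Its term of lowest degree is the Schur polynomial $s_\lambda$, so the nonzero $G_\lambda$ are linearly independent.

Let $S_\lambda$ be the Ferrers shape consisting of the top $\lambda_j$ entries of the $j$-th column, for each $j$, and write $L_\lambda=L_{S_\lambda}$. Its rows have lengths $\lambda'_i$, where $\lambda'$ is the conjugate partition.

\begin{prop}\label{prop:ferrers}
$F_{L_\lambda}=G_\lambda$.
\end{prop}

\begin{proof}
If $\lambda$ has more than $k$ parts, the first row has more than $k$ entries and $\mu$ lowers the dimension. Otherwise we may take $q=k$. Let $Y$ be the variety of complete flags $V_1\subset\dots\subset V_k=\kappa^k$, and let $\cU_j=V_j$, $\cW_i=V_{\lambda'_i}$. An invertible $U$ determines the flag, so Lemma~\ref{lem:loc} applies. The standard flag has tangent weights $x_b-x_a$ for $a<b$, and contributes
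\[
y^\lambda\prod_{a<b}\omega_{ab}=\frac{\prod_j y_j^{\lambda_j+k-j}(1-y_j)^{j-1}}{\prod_{a<b}(y_a-y_b)}.
\]
Summing over all permutations of the variables gives \eqref{eq:groth}.
\end{proof}

\subsection{}
Ferrers shapes turn out to control the general case. Taking graphs of linear maps identifies $M_{p,q}$ with an open cell of the Grassmannian $\mathbf G$ of $q$-planes in $\kappa^q\oplus\kappa^p$. Let $\overline L$ be the closure of $L$ in $\mathbf G$.

Order the standard basis vectors $e_j\in\kappa^q$ and $f_i\in\kappa^p$ so that $f_i$ precedes $e_j$ exactly when $i\le\lambda_j$. The graphs of the elements of $L_\lambda$ are then the echelon forms of a Schubert cell. Thus $\overline{L_\lambda}$ is the Schubert variety of dimension $|\lambda|$ indexed by $\lambda$, for a flag that depends on $\lambda$.

\begin{prop}\label{prop:expand}
For every subspace $L\subseteq M_{p,q}$ of dimension $s$ there are unique integers $\gamma_\lambda(L)$ such that
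\[
F_L=\sum_\lambda\gamma_\lambda(L)\,G_\lambda\qquad\text{for all }k.
\]
They vanish unless $|\lambda|\ge s$, $\lambda_1\le p$ and $\lambda_1'\le q$. For $|\lambda|=s$ they are the coefficients of $[\overline L]$ in the Schubert basis of $A_s\mathbf G$. The transposed space has coefficients $\gamma_{\lambda'}(L^{\rm t})=\gamma_\lambda(L)$.
\end{prop}

\begin{proof}
Let $\Gm$ act on $\mathbf G$ by scaling $\kappa^p$ with weight $t$. The equivariant Chow group of $\mathbf G$ is a free graded $\Zbb[t]$-module, whose quotient by $t$ is $A_*\mathbf G$. The classes of the invariant subvarieties $\overline{L_\lambda}$ give a basis of this quotient, and hence a basis of the module. So
\begin{equation}\label{eq:equiv}
[\overline L]=\sum_{|\lambda|\ge s}\gamma_\lambda\,t^{|\lambda|-s}\,[\overline{L_\lambda}]
\end{equation}
for some integers $\gamma_\lambda$.

Let $\mathscr V$ be the tautological subbundle on $\mathbf G$. The total space of $\Hom(\kappa^k,\mathscr V)$ is flat over $\mathbf G$, and it maps properly to $\Hom(\kappa^k,\kappa^q\oplus\kappa^p)=M_{q,k}\times M_{p,k}$. Both maps are $T$-equivariant. Over $L\subseteq\mathbf G$ the second map is $\mu$. Pulling back and pushing forward therefore sends $[\overline L]$ to $[C_k(L)]$, and this operation is $\Zbb[t]$-linear. Apply it to \eqref{eq:equiv} and multiply by $t^s/\prod_a(t+x_a)^p$. By Proposition~\ref{prop:ferrers} we get $F_L=\sum\gamma_\lambda G_\lambda$.

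Uniqueness follows from linear independence, and setting $t=0$ in \eqref{eq:equiv} identifies the coefficients with $|\lambda|=s$. Finally, the duality isomorphism of Grassmannians sends the graph of $X$ to the graph of $-X^{\rm t}$. It is $\Gm$-equivariant and exchanges $\overline{L_\lambda}$ with $\overline{L_{\lambda'}}$.
\end{proof}

In particular $F_L$ is a polynomial with no terms of degree less than $s$. The single multidegree $[C_q(L)]$ determines all the coefficients. We write $\gamma_\lambda(S)=\gamma_\lambda(L_S)$.

\subsection{}
Let $K_\lambda(k,r)$ be the number of plane partitions in a $k\times k$ square, with entries in $\{0,\dots,r\}$, whose entries in the cells of $\lambda$ all equal $r$. We set $K_\lambda(k,r)=0$ if $\lambda$ does not fit in the square. For $\lambda$ in the square we need three classical facts.
\begin{itemize}
\item By Kreweras' determinant for plane partitions of a given shape \cite{Kre}, applied to the complement of $\lambda$,
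\begin{equation}\label{eq:krew}
K_\lambda(k,r)=\det\left(\binom{n-\lambda_j}{r+i-j}\right)_{i,j=1}^k,\qquad n=k+r.
\end{equation}
\item Let $\Omega_\lambda\subseteq G(k,2k)$ be the Schubert variety of codimension $|\lambda|$ indexed by $\lambda$. Then $K_\lambda(k,r)=\chi(\Omega_\lambda,\cO(r))$, by Hodge's standard monomial basis (see \cite{BL}). So $K_\lambda(k,r)$ is a polynomial in $r$ of degree $k^2-|\lambda|$, with positive leading coefficient.
\item Plane partitions in a $k\times k\times r$ box correspond to the Kekul\'e structures, that is, the perfect matchings, of the hexagonal benzenoid with sides $k,k,r$ \cite{GD}. Prescribing the entries on $\lambda$ fixes the matching in one corner. So $K_\lambda(k,r)$ is the Kekul\'e number of the hexagon with that corner removed.
\end{itemize}
If $\lambda$ does not fit in the square, we put $\Omega_\lambda=\emptyset$.

\begin{lemma}\label{lem:integral}
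Assume $\lambda_1\le n$. Then $K_\lambda(k,r)$ equals both
\[
\int_{G(k,n)}c(\cS^\vee)^n\,G_\lambda\Big(\frac1{1+x_1},\dots,\frac1{1+x_k}\Big)
\]
and the coefficient of $y_1^{2k-1}y_2^{2k-2}\cdots y_k^{k}$ in $G_\lambda(y)\prod_{a<b}(y_a-y_b)\prod_a(1-y_a)^{-n}$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ has at most $k$ parts. Since $y_a-y_b=y_ay_b(x_b-x_a)$, formula \eqref{eq:groth} turns the integrand into
\[
\frac{\det\big(x_a^{j-1}(1+x_a)^{n-\lambda_j}\big)}{\prod_{a<b}(x_b-x_a)}.
\]
Integration extracts the coefficient of the Schur polynomial $s_{(r^k)}$. This is the determinant whose $(i,j)$ entry is the coefficient of $x^{r+i-1}$ in $x^{j-1}(1+x)^{n-\lambda_j}$, which is the determinant in \eqref{eq:krew}. If $\lambda_1>k$, its first column vanishes, because $0\le n-\lambda_1<r$. This proves the first assertion.

By \eqref{eq:groth}, the coefficient in the second assertion is the determinant with entries
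\[
\binom{n-\lambda_j+k-i}{n-j}=\sum_{h=i}^k\binom{k-i}{k-h}\binom{n-\lambda_j}{r+h-j}.
\]
It differs from the previous one by unitriangular row operations.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be any set of entries, and let $\xi_S=\sum_\lambda\gamma_\lambda(S)[\cO_{\Omega_\lambda}]$ in the Grothendieck ring of $G(k,2k)$. Then for all $n$ and $r$:
\begin{enumerate}
\item $1-\Sigma_{n,r,S}=\sum_\lambda\gamma_\lambda(S)\,G_\lambda\big(\frac1{1+x_1},\dots,\frac1{1+x_k}\big)$;
\item $d_{n,r,S}=\sum_\lambda\gamma_\lambda(S)\,K_\lambda(k,r)=\chi\big(G(k,2k),\xi_S\otimes\cO(r)\big)$;
\item $d_{n,r,S}$ is the coefficient of $y_1^{2k-1}\cdots y_k^k$ in
\[
F_S(y_1,\dots,y_k)\prod_{a<b}(y_a-y_b)\prod_a(1-y_a)^{-n}.
\]
\end{enumerate}
In particular, for fixed $S$ and $k$, the degree $d_{n,n-k,S}$ is a polynomial in $n$ of degree at most $k^2-s$.
\end{theorem}

\begin{proof}
Part (1) combines Propositions~\ref{prop:grass} and~\ref{prop:expand}. Only partitions with $\lambda_1\le p\le n$ occur, so (2) and (3) follow from \eqref{eq:aluffi} and Lemma~\ref{lem:integral}. The last assertion holds because $|\lambda|\ge s$ in the sum.
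\end{proof}

\subsection{}
The blocks considered in \cite{Alu} are the Ferrers shapes of $(1^\ell)$, $(\ell)$, $(2,1)$ and $(2,2)$. The next statement evaluates all the degrees found there.

\begin{corol}\label{cor:blocks}
Assume that $S$ is a block sum of Ferrers shapes $S_{\lambda^1},\dots,S_{\lambda^m}$. Then $F_S=G_{\lambda^1}\cdots G_{\lambda^m}$, and $d_{n,r,S}=\chi(Y,\cO(r))$, where $Y\subseteq G(k,2k)$ is the intersection of general translates of the $\Omega_{\lambda^i}$.
\end{corol}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:ferrers}. By \cite{Buch}, the span of the $G_\lambda$ is a ring and $G_\lambda\mapsto[\cO_{\Omega_\lambda}]$ is a ring homomorphism. So $\xi_S=\prod_i[\cO_{\Omega_{\lambda^i}}]$. General translates meet properly and are Cohen--Macaulay, so this product is $[\cO_Y]$.
\end{proof}

\begin{example}
For $k=3$ and $r=1,2,3$, the numbers $K_\lambda(3,r)$ are
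\[
\lambda=(1):\ 19,155,805;\qquad \lambda=(2,1):\ 14,84,330;\qquad \lambda=(2,2):\ 10,46,146.
\]
These are the sequences that \cite{Alu} matches with oblate pentagons, prolate pentagons and chevrons. For two blocks, $Y$ is a Richardson variety. Its standard monomials \cite{BL} count the Kekul\'e structures of a hexagon with two opposite corners removed.

If $S$ consists of $s$ diagonal entries, $Y$ is a linear section of $G(k,2k)$ of codimension $s$. This explains why the number of standard tableaux of square shape, which is $\deg G(k,2k)$, appears in the leading term of the polynomial found in \cite{GHIL}. A geometric explanation was asked for there.
\qede\end{example}

\section{Entries forming a chordal graph}\label{sec:chordal}

\subsection{}
We call $S$ \emph{chordal} if its bipartite graph has no induced cycle of length greater than four. By \cite{AF,HKS}, this holds if and only if the rows and columns can be ordered so that
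\begin{equation}\label{eq:gamma}
(i,j),\,(i,j'),\,(i',j)\in S,\quad i<i',\ j<j'\quad\Longrightarrow\quad(i',j')\in S.
\end{equation}
(See \cite{Liu2} for the role of this condition in the theory of Specht modules.) Fix such an order, and discard empty rows and columns.

For $e=(i,j)\in S$, let $e^\to$ be the next entry of $S$ to the right of $e$, and $e^\downarrow$ the next entry of $S$ below $e$, when they exist. Let $R_e=\{j'\ge j:(i,j')\in S\}$. Condition \eqref{eq:gamma} gives $R_e\subseteq R_{e^\downarrow}$.

Given a labeling $f:S\to[k]$, put $I_e=\{f(i,j'):j'\in R_e\}$. Put $J_e=I_{e^\downarrow}$ if $e^\downarrow$ exists, and $J_e=[k]$ otherwise. We call $f$ \emph{admissible} if it is injective on each row and $I_e\subseteq J_e$ for all $e$.

\begin{theorem}\label{thm:chordal}
If $S$ satisfies \eqref{eq:gamma}, then
\[
F_S=\sum_{f\text{ admissible}}\ \prod_{e\in S}\Bigg(y_{f(e)}\prod_{b\in J_e\smallsetminus I_e}\frac{y_{f(e)}(1-y_b)}{y_{f(e)}-y_b}\Bigg).
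\]
\end{theorem}

\begin{proof}
If some row has more than $k$ entries, both sides vanish. Otherwise, let $Y$ be the variety of families $(V_e)_{e\in S}$ of subspaces of $\kappa^k$ such that
\[
\dim V_e=|R_e|,\qquad V_{e^\to}\subseteq V_e\subseteq V_{e^\downarrow}.
\]
Here a missing $V_{e^\to}$ stands for $0$, and a missing $V_{e^\downarrow}$ for $\kappa^k$.

We claim that $Y$ is a tower of projective bundles. Choose the $V_e$ row by row from the bottom, and from right to left in each row. When we reach $e$, the spaces $V_{e^\to}$ and $V_{e^\downarrow}$ have been chosen, and the first is contained in the second. Indeed, if $e^\to=(i,j')$ and $e^\downarrow=(i',j)$, then $(i',j')\in S$ by \eqref{eq:gamma}. The inclusions already imposed along column $j'$ and row $i'$ give
\[
V_{(i,j')}\subseteq V_{(i',j')}\subseteq V_{(i',j)}.
\]
Moreover $\dim V_{e^\to}=|R_e|-1<\dim V_{e^\downarrow}$. So choosing $V_e$ amounts to choosing a line in the nonzero vector bundle $V_{e^\downarrow}/V_{e^\to}$, which proves the claim.

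At a $T$-fixed point all the $V_e$ are coordinate subspaces. Recording the weight $x_{f(e)}$ of $V_e/V_{e^\to}$ gives a bijection between fixed points and admissible labelings. The tangent weights are $x_b-x_{f(e)}$, for $e\in S$ and $b\in J_e\smallsetminus I_e$.

Let $\cU_j=V_e$ for the top entry $e$ of column $j$, and $\cW_i=V_e$ for the leftmost entry $e$ of row $i$. Suppose that any $k$ or fewer rows of $U$ are independent, and that $u_j\in\cU_j$ for all $j$. For $e=(i,j)$ and $j'\in R_e$ we then have $u_{j'}\in V_{(i,j')}\subseteq V_e$. So $V_e$ must be the span of the $u_{j'}$ with $j'\in R_e$. Conversely, these spans define a point of $Y$ at which $u_j\in\cU_j$ for all $j$. Therefore the vector bundle of Lemma~\ref{lem:loc} maps birationally onto $C_k(L_S)$.

At the fixed point $f$, the complement of $\cU_j$ in $[k]$ is the disjoint union of the sets $J_e\smallsetminus I_e$ for $e$ in column $j$. The set $\cW_i$ consists of the labels in row $i$. So this point contributes $\prod_e\big(y_{f(e)}\prod_{b\in J_e\smallsetminus I_e}\omega_{f(e)b}\big)$, as required.
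\end{proof}

\subsection{}
Together with Theorem~\ref{thm:main}, this computes $\Sigma_{n,r,S}$ and $d_{n,r,S}$ for all chordal $S$.

\begin{example}
The zigzag
\[
S=\begin{pmatrix}*&*&0\\0&*&*\end{pmatrix}
\]
is not among the sets treated in \cite{Alu}. The formula for $k=q=3$ gives
\[
F_S=G_{22}+G_{211}-G_{221},
\]
which then holds for all $k$. Thus $d_{n,r,S}=K_{22}(k,r)+K_{211}(k,r)-K_{221}(k,r)$. For instance, $d_{n,n-3,S}=12,61,206,546$ for $n=4,5,6,7$.
\qede\end{example}

\section{Two entries in each row}\label{sec:graph}

\subsection{}
Now assume that no row contains more than two entries of $S$. The rows with exactly two entries are the edges of a multigraph on the set $[q]$ of columns, and this multigraph is arbitrary. For a set $A$ of edges, let $\rho(A)$ be the size of a largest forest in $A$.

Let $z_1,\dots,z_m$ be variables, and put $\Pi=\prod_b(1-z_b)$. Following Derksen \cite[\S2]{Der}, we define polynomials $P_A$ and
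\[
\Phi_A=\sum_{A'\subseteq A}(-1)^{|A'|}\,\Pi^{\rho(A')}P_{A'}
\]
recursively. We set $P_\emptyset=1$. For $A\neq\emptyset$, we let $P_A$ be the polynomial of degree less than $|A|$ for which $\Phi_A$ has no terms of degree less than $|A|$. It exists and is unique because $\Pi$ has constant term $1$.

For an edge $e$ joining $j$ and $j'$, let $v_e\in\kappa^q$ be the difference of the $j$-th and $j'$-th coordinate vectors. Let $N_A$ be the space of matrices with rows indexed by $A$, whose $e$-th row is a multiple of $v_e$.

\begin{lemma}\label{lem:derksen}
For $m\ge1$ we have $F_{N_A}(z_1,\dots,z_m)=\Phi_A$.
\end{lemma}

\begin{proof}
Both sides equal $1$ if $A=\emptyset$, so let $A\ne\emptyset$. The $v_e$ with $e\in A$ span a space of dimension $\rho=\rho(A)$. By Lemma~\ref{lem:basic}(1) we may regard them as row vectors spanning $\kappa^\rho$.

Let $\pi:Y\to M_{\rho,m}$ be the blow-up of the product of the ideals of the subspaces $\{v_eU=0\}$. These subspaces pull back to Cartier divisors $E_e$, and $v_eU$ defines a line subbundle $\cO(E_e)\subseteq Y\times\kappa^m$. For $A'\subseteq A$, the sum of the line bundles with $e\in A'$ maps birationally onto $C_m(N_{A'})$. Taking the top Chern class of the quotient and setting $t=1$, we find
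\[
F_{N_{A'}}=\pi_*\prod_{e\in A'}\frac1{1+E_e}
\]
as power series in the $x_b$, where $z_b=1/(1+x_b)$. Hence
\[
Q_A:=\sum_{A'\subseteq A}(-1)^{|A'|}F_{N_{A'}}=\pi_*\prod_{e\in A}\frac{E_e}{1+E_e}.
\]
The class being pushed forward is supported on $\bigcap_eE_e=\pi^{-1}(0)$. So $Q_A$ is divisible by $\prod_bx_b^\rho$, the class of the origin. Since $Q_A$ is a polynomial in the $z_b$ and $1-z_b=x_b/(1+x_b)$, we can write $Q_A=\Pi^\rho P'_A$ for a polynomial $P'_A$.

By Lemma~\ref{lem:basic}(3) we have $\deg Q_A<|A|+m\rho$, so $\deg P'_A<|A|$. With $P'_\emptyset=1$, M\"obius inversion gives
\[
F_{N_A}=\sum_{A'\subseteq A}(-1)^{|A'|}\,\Pi^{\rho(A')}P'_{A'}.
\]
By Proposition~\ref{prop:expand}, the left side has no terms of degree less than $|A|$. So the $P'_A$ satisfy the recursion defining the $P_A$.
\end{proof}

\subsection{}
Let $s_j$ be the number of entries of $S$ in column $j$. For $f:[q]\to[k]$ and $a\in[k]$, let $A(f,a)$ be the set of edges with both ends in $f^{-1}(a)$.

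\begin{theorem}\label{thm:graph}
If no row contains more than two entries of $S$, then
\[
F_S=\sum_{f:[q]\to[k]}\ \prod_{j=1}^q\Bigg(y_{f(j)}^{s_j}\prod_{b\neq f(j)}\frac{y_{f(j)}(1-y_b)}{y_{f(j)}-y_b}\Bigg)\ \prod_{a=1}^k\Phi_{A(f,a)}\Big(\big(y_b/y_a\big)_{b\ne a}\Big).
\]
\end{theorem}

\begin{proof}
For $k=1$ both sides are $0$ if there is an edge, and $y_1^s$ if there is none. So let $k\ge2$.

We use the equivariant multiplicities of \cite[\S4]{Bri}. They are defined at fixed points where no tangent weight is zero. They are local, and multiplicative on products. For a subvariety of a representation, the multiplicity at the origin is the multidegree divided by the product of the weights. In particular,
\begin{equation}\label{eq:mult}
e_0(C_k(L))=t^{-s}\,F_L\,\prod_bx_b^{-q}.
\end{equation}
Under a proper birational map, the multiplicity at a fixed point is the sum of the multiplicities at the fixed points above it, provided all of these are defined.

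Let $\widetilde C\subseteq(\Pbb^{k-1})^q\times M_{q,k}\times M_{p,k}$ be the closure of the graph of the rational map on $C_k(L_S)$ that records the lines spanned by the $u_j$. It maps properly and birationally onto $C_k(L_S)$. The fixed points of the ambient space are indexed by the functions $f:[q]\to[k]$, and no tangent weight there is zero.

Near the point $f$, the $j$-th line is spanned by a vector $\hat u_j$ whose $f(j)$-th coordinate is $1$, and $u_j=\tau_j\hat u_j$. The coordinate $\tau_j$ has weight $x_{f(j)}$. The other coordinates of $\hat u_j$ form a vector $u'_j\in\kappa^{k-1}$, with weights $x_b-x_{f(j)}$. There are three kinds of nonempty rows.
\begin{itemize}
\item If row $i$ has a single entry, in column $j$, then $w_i=\theta\hat u_j$. Here $\theta$ is a free coordinate of weight $t+x_{f(j)}$.
\item If row $i$ joins $j$ and $j'$ with $f(j)\ne f(j')$, restrict to the invariant neighborhood where the minor of $\hat u_j,\hat u_{j'}$ in positions $f(j),f(j')$ is nonzero. There $w_i=\theta\hat u_j+\theta'\hat u_{j'}$, with free coordinates of weights $t+x_{f(j)}$ and $t+x_{f(j')}$.
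\item If row $i$ joins $j$ and $j'$ with $f(j)=f(j')=a$, write $w_i=\theta\hat u_j+w'_i$, where the $a$-th coordinate of $w_i'$ is zero. Then $\theta$ is free of weight $t+x_a$. For general $U$, the condition on $w'_i$ is that it be a multiple of $u'_j-u'_{j'}$.
\end{itemize}
Thus near $f$ the variety $\widetilde C$ is the product of an affine space, with coordinates $\tau$ and $\theta$, and of the varieties $C_{k-1}(N_{A(f,a)})$. In the $a$-th of these the columns are indexed by $f^{-1}(a)$. The roles of $x_b$ and $t$ are played by $x_b-x_a$ and $t+x_a$, so the role of $y_b$ is played by $(t+x_a)/(t+x_b)=y_b/y_a$. By \eqref{eq:mult} and Lemma~\ref{lem:derksen},
\[
e_f(\widetilde C)=\prod_j\Bigg(\frac1{x_{f(j)}\,(t+x_{f(j)})^{s_j}}\prod_{b\ne f(j)}\frac1{x_b-x_{f(j)}}\Bigg)\prod_a\Phi_{A(f,a)}\Big(\big(y_b/y_a\big)_{b\ne a}\Big).
\]
Sum over $f$ and multiply by $t^s\prod_bx_b^q$.
\end{proof}

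\begin{example}
Let $S$ consist of the six off-diagonal entries of a $3\times3$ matrix. This is the smallest set that is not chordal. Its multigraph is a triangle, and the theorem gives
\[
F_S=G_{33}+2G_{321}+G_{222}-2G_{331}-2G_{322}+G_{332}.
\]
For $k=3$ we obtain $d_{n,r,S}=(r+1)^3$.
\qede\end{example}

\begin{corol}\label{cor:all}
The preceding formulas determine $\Sigma_{n,r,S}$ and $d_{n,r,S}$, and these do not depend on $\kappa$, in each of the following cases:
\begin{enumerate}
\item every block of $S$ is chordal, or has at most two entries in each row, or has at most two entries in each column;
\item $S$ is arbitrary and $k\le3$.
\end{enumerate}
\end{corol}

\begin{proof}
For (1), combine Theorems~\ref{thm:main}, \ref{thm:chordal} and~\ref{thm:graph} with Lemma~\ref{lem:basic}(2) and the transposition rule of Proposition~\ref{prop:expand}.

For (2), note that $F_S(y_1,\dots,y_k)=0$ if some row has more than $k$ entries. A row with exactly $k$ entries imposes no condition on $w_i$, so it contributes a factor $y_1\cdots y_k$. After removing these rows, Theorem~\ref{thm:graph} applies.
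\end{proof}

\section{Three entries in each row}

\subsection{}
We finally show that Corollary~\ref{cor:all} does not extend to rows with three entries. The example is the Fano plane, which Stembridge \cite{Ste} used for a similar purpose in counting invertible matrices with prescribed support.

Index the columns of a $7\times7$ matrix by the nonzero vectors $z\in\Fbb_2^3$, and the rows by the nonzero linear forms $\varphi$ on $\Fbb_2^3$. Let $S$ be the set of the $21$ pairs $(\varphi,z)$ with $\varphi(z)=0$. It has three entries in each row and in each column.

\begin{theorem}\label{thm:fano}
For this set $S$, for each $k\ge7$ and all sufficiently large $n$, the degree $d_{n,n-k,S}$ is strictly smaller in characteristic $2$ than in characteristic $0$.
\end{theorem}

\begin{proof}
Let $\kappa=\overline\Fbb_2$, and let $R$ be its ring of Witt vectors; bars denote reduction modulo $2$. Let $\mathscr X$ be the closure of $L_S$ in the Grassmannian $G(7,14)$ over $R$. It is flat over $R$, so its special fiber $\mathscr X_0$ has pure dimension $21$. One component of $\mathscr X_0$ is the variety $\overline{L_S}$ over $\kappa$. We will find another one.

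Let $A$ be the integer matrix with entries $1$ on $S$ and $0$ elsewhere, and put $N=\ker\bar A$ and $I=\operatorname{im}\bar A$. A function on the seven points lies in $N$ exactly when it is additive. So $N$ is the three-dimensional space of linear forms with coefficients in $\kappa$. The surjection $w\mapsto\sum_\varphi w_\varphi\varphi$ kills the columns of $\bar A$, and therefore identifies $\kappa^7/I$ with $N$.

Take a unit $\theta\in R$ and a matrix $X'\in L_S(R)$, and let $X=\frac\theta2A+X'$. For $v\in R^7$, the vector $Xv$ is integral exactly when $\bar v\in N$. So the graph of $X$ specializes to
\begin{equation}\label{eq:limit}
\big\{(v,w)\in N\oplus\kappa^7:\ w\equiv(\bar\theta\beta+\bar X')v\pmod I\big\},
\end{equation}
where $\beta:N\to\kappa^7/I$ is defined by $\beta(\bar v)=\overline{Av/2}$.

View $\beta$ and $\bar X'$ as endomorphisms of $N$. The matrix unit at $(\varphi,z)\in S$ acts by $\psi\mapsto\psi(z)\varphi$. Since $\varphi(z)=0$, these maps have trace zero, and they span the space of all endomorphisms of trace zero. To compute $\beta$, lift a nonzero form $\psi$ on $\Fbb_2^3$ to a vector $v$ with entries $0$ and $1$. Then $(Av)_\varphi$ is $0$ for $\varphi=\psi$ and $2$ otherwise. Thus $\beta(\psi)=\sum_{\varphi\ne\psi}\varphi=\psi$. So $\beta$ is the identity, whose trace is $3=1$.

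It follows that every endomorphism of nonzero trace occurs in \eqref{eq:limit}. This gives a $9$-dimensional family of points of $\mathscr X_0$, all with projection $N$ to the first factor and intersection $I$ with the second.

The variety $\mathscr X_0$ is stable under rescaling rows and columns. A diagonal matrix preserving $N$ is constant on each line of the Fano plane, and hence is scalar. The same holds for $I$, by duality. So rescaling moves the pair $(N,I)$ in a family of dimension $12$. We obtain a $21$-dimensional subvariety of $\mathscr X_0$ that contains no graph of a linear map. It is a component different from $\overline{L_S}$.

Specialization preserves the coefficients of a class in the Schubert basis \cite[\S20.3]{Ful}. So the class of $\overline{L_S}$ in characteristic $0$ exceeds its class in characteristic $2$ by a nonzero effective class. By Proposition~\ref{prop:expand}, no $\gamma_\lambda(S)$ with $|\lambda|=21$ is larger in characteristic $2$, and at least one is smaller. For $k\ge7$ all these partitions fit in the $k\times k$ square. By Theorem~\ref{thm:main}(2), the coefficient of $n^{k^2-21}$ in $d_{n,n-k,S}$ is therefore smaller in characteristic $2$, and there are no terms of higher degree.
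\end{proof}

\begin{remark}
In the examples computed above, $(-1)^{|\lambda|-s}\gamma_\lambda(S)\ge0$. For block sums of Ferrers shapes this follows from Buch's Littlewood--Richardson rule \cite{Buch}. We do not know whether it holds for every $S$.
\qede\end{remark}

\end{document}
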